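\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aut}{\mathsf{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}

\title{Automorphic Orbits in Free Groups in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

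\begin{document}

\begin{abstract}
For $F$ a free group of finite rank and $u\in F$, we prove that membership in the orbit $\aut(F)\cdot u$ can be decided in deterministic logarithmic space. In particular, primitive elements of $F$ can be recognized in logarithmic space, hence in polylogarithmic parallel time. When the rank is part of the input, we show that recognizing primitive elements is $\PP$-complete. The upper bounds rest on a version of Stallings folding which runs in logarithmic space for subgroups given by a bounded number of generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$. \emph{Whitehead's problem} is to decide whether two elements of $F_r$ lie in the same orbit under $\aut(F_r)$. Its basic instance is the \emph{primitivity problem}: an element is \emph{primitive} when it belongs to some basis, i.e.~when it lies in the orbit of a generator. Whitehead solved both problems in 1936 (\cite{whitehead1}, \cite{whitehead2}). He showed that a cyclic word which is not shortest in its orbit can be shortened by an automorphism from an explicit finite list. Membership in a given orbit can therefore be tested in quadratic time and linear space. The time complexity of these problems has since been much studied, notably by Myasnikov and Shpilrain (\cite{myasnikovshpilrain}). Silva and Weil (\cite{silvaweil}) and Puder (\cite{puder}) found tests for primitivity based on Stallings graphs, and Roig, Ventura and Weil (\cite{rvw}) gave an algorithm that is polynomial in both the length and the rank. Recently, Kapovich (\cite{kapovich}) considered inputs given by straight-line programs.

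Much less is known about space complexity and parallel complexity. Whitehead's algorithm rewrites its whole input at every step, and it may take linearly many steps, each depending on the previous one. Two classical results point in opposite directions. Lipton and Zalcstein (\cite{liptonzalcstein}) solved the word problem of $F_r$ in logarithmic space, which places it in the class $\NC$ of problems with efficient parallel algorithms. On the other hand, Avenhaus and Madlener (\cite{avenhausmadlener}) proved that subgroup membership in free groups, and several other problems solved by Nielsen reduction or Stallings folding, are $\PP$-complete. To our knowledge, it was not known on which side the primitivity problem falls. We settle this question, and the answer depends on whether the rank is fixed. In fixed rank, we treat every orbit.

\begin{customthm}{\ref{orbits}}
Let $r\geq 1$ and $u\in F_r$. Whether a word represents an element of $\aut(F_r)\cdot u$ can be decided in deterministic logarithmic space. In particular, this problem is in $\NC^2$.
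\end{customthm}

\begin{customthm}{\ref{hardness}}
When the rank is part of the input, the primitivity problem is $\PP$-complete under logspace reductions.
\end{customthm}

The first ingredient of Theorem~\ref{orbits} shows that the hardness found by Avenhaus and Madlener comes from the number of generators, and not from their length.

\begin{customthm}{\ref{folding}}
Let $r,k\geq 1$. The Stallings graph of a subgroup of $F_r$ given by $k$ generators can be computed in logarithmic space.
\end{customthm}

The same restriction on the number of generators appears in work of Linton (\cite{linton}), who folds compressed words in polynomial time. Combined with Puder's criterion, Theorem~\ref{folding} recognizes primitive elements and free factors, and computes the primitivity rank (Theorem~\ref{freefactor} and Corollary~\ref{primitivityrank}).

A general orbit needs another argument, since we have no room to store the intermediate words of Whitehead's algorithm. We look instead for a short description of an automorphism sending $u$ to the input $w$. Its restriction to the smallest free factor containing $u$ can be chosen of minimal length modulo conjugation and the stabilizer of the conjugacy class of $u$. The shortening argument of Rips and Sela (\cite{ripssela}) bounds this length linearly in terms of $w$. We then show that such a restriction is determined by $w$ and a bounded number of integers, which record how much cancellation takes place. Recovering a solution from its lengths is a familiar idea for word equations, used by Plandowski and Rytter (\cite{plandowskirytter}). There, letters which are not forced by the constants can be erased. Erasing letters need not preserve injectivity, so we prove that no such letters exist (Lemma~\ref{visible}).

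We stress that $u$ is fixed in Theorem~\ref{orbits}. We do not prove that Whitehead's problem is solvable in logarithmic space when both words are part of the input.

\bigskip

In Section~\ref{background}, we collect the facts we need on logarithmic space, free groups and the shortening argument.

In Section~\ref{folds}, we prove Theorem~\ref{folding}, and in Section~\ref{factors} we apply it to free factors.

In Section~\ref{general}, we describe short embeddings by their cancellation data and prove Theorem~\ref{orbits}.

Finally, in Section~\ref{unbounded}, we prove Theorem~\ref{hardness} and state a conjecture.

\section{Background}
\label{background}

\subsection{Logarithmic space}

A \emph{logspace algorithm} is a deterministic Turing machine with a read-only input of length $n$, a work tape of length $O(\log n)$, and a write-only output. Problems decided by such algorithms are in $\NC^2$. A composition of two logspace functions is logspace, although the intermediate result cannot be stored. A logspace algorithm can also run through all tuples of a bounded number of polynomially bounded integers, and call another logspace algorithm for each tuple. We use these facts freely (see \cite{ghr} for background), together with the following two results.

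\begin{thm}[\cite{liptonzalcstein}, \cite{eeo}]
\label{reduction}
For fixed $r$, the reduced word representing a given word of $F_r$ can be computed in logarithmic space.
\end{thm}

\begin{thm}[\cite{reingold}]
\label{connectivity}
Whether two vertices of a finite undirected graph are in the same connected component can be decided in logarithmic space.
\end{thm}

By Theorem~\ref{reduction}, one can also cyclically reduce a word in logarithmic space, and test conjugacy by comparing cyclic shifts.

\subsection{Free groups}

Until the end of Section~\ref{general}, $F=F_r$ has a fixed basis $X$. We write $|g|$ for the length of the reduced word representing $g$, and $\|g\|$ for its cyclically reduced length.

\begin{defi}[\cite{stallings}]
A \emph{labelled graph} is a finite connected graph with a base vertex whose oriented edges carry labels in $X^{\pm1}$, opposite orientations having inverse labels. It \emph{represents} the subgroup of $F$ read along the loops at the base vertex. A \emph{fold} identifies two distinct oriented edges with the same origin and the same label, and does not change this subgroup. A graph is \emph{folded} when no fold is possible.

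Let $H\leq F$ be generated by non-empty reduced words $h_1,\dots,h_k$. Its \emph{Stallings graph} $\Gamma(H)$ is obtained from a wedge of $k$ loops reading these words by folding for as long as possible. It depends only on $H$.
\end{defi}

The rank of $H$ is the first Betti number of $\Gamma(H)$, and a reduced word is in $H$ if and only if it labels a loop at the base vertex. Every vertex of $\Gamma(H)$ is reached from the base vertex by reading a prefix of some $h_i$. An inclusion $H\leq J$ induces a morphism $\Gamma(H)\to\Gamma(J)$.

\begin{thm}[\cite{puder}, Theorem~1.1; see also \cite{silvaweil}]
\label{puder}
Let $H\leq J\leq F$ be finitely generated, with $\Gamma(H)\to\Gamma(J)$ surjective. If $H$ is a free factor of $J$, then $\Gamma(J)$ is obtained from $\Gamma(H)$ in $\rk J-\rk H$ steps, each of which identifies two vertices and then folds.
\end{thm}

We will use the following form of the Kurosh theorem: if $B$ is a free factor of a group $G$ and $H\leq G$, then $H\cap B$ is a free factor of $H$. In particular, a primitive element of a free group is primitive in every subgroup containing it. Say that an element \emph{fills} a free group when it lies in no proper free factor. Every $u\in F$ fills any free factor of least rank containing it.

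The \emph{Whitehead graph} of a cyclically reduced word over a basis $Y$ has vertex set $Y^{\pm1}$, and an edge joining $x$ to $y^{-1}$ for each cyclic subword $xy$.

\begin{lm}[\cite{whitehead1}, \cite{stallingswhitehead}]
\label{cutvertex}
Let $|Y|\geq 2$. A cyclically reduced word whose Whitehead graph is connected and has no cut vertex fills $F(Y)$. In particular, it is not primitive.
\end{lm}

\subsection{The shortening argument}

Let $A$ be a free group with a finite basis $S$, where $|S|\geq2$. For a homomorphism $\psi\colon A\to F$, set
\[|\psi|=\sum_{a\in S}|\psi(a)|,\qquad \lambda(\psi)=\min_{g\in F}\,\sum_{a\in S}|g\psi(a)g^{-1}|.\]
Each $\psi$ gives an action of $A$ on the Cayley tree of $F$. If $|\psi_n|=\lambda(\psi_n)\to\infty$, then these actions, based at the identity and rescaled by $1/|\psi_n|$, subconverge to an action of $A$ on an $\RR$-tree with no global fixed point. The translation length of $g\in A$ in this tree is the limit of $\|\psi_n(g)\|/|\psi_n|$.

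\begin{thm}[Rips--Sela, relative version]
\label{shortening}
Let $u$ fill $A$. Let $\psi_n\colon A\to F$ be injective, with $|\psi_n|=\lambda(\psi_n)\to\infty$, and assume that the rescaled actions converge to an action in which $u$ fixes a point. Then for infinitely many $n$ there exists $\alpha_n\in\aut(A)$ such that $\alpha_n(u)$ is conjugate to $u$ and $\lambda(\psi_n\circ\alpha_n)<\lambda(\psi_n)$.
\end{thm}

This is the argument of \cite{ripssela}, Sections~5 and~6; a detailed account with relative versions is in \cite{perin}. We recall where $u$ enters. The minimal subtree of the limit is stable, with cyclic arc stabilizers and trivial tripod stabilizers. Since $u$ is elliptic and $A$ has no free splitting relative to $u$, this tree is a graph of actions by \cite{guirardel}, Theorem~5.1. Its pieces are simplicial with non-trivial edge stabilizers, or of surface type; axial pieces do not occur because $A$ contains no $\ZZ^2$. The automorphisms constructed by Rips and Sela are products of Dehn twists over the simplicial edges and of mapping classes of the surfaces. They act by conjugation on each point stabilizer, hence preserve the conjugacy class of $u$.

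\section{Folding in logarithmic space}
\label{folds}

A sequence of folds can be linearly long. The point of this section is that all the graphs it goes through can be assembled from a bounded number of subwords of the input. Let $h_1,\dots,h_k$ be non-empty reduced words of total length $n$.

\begin{defi}
An \emph{arc} is a labelled segment reading a non-empty subword of some $h_i$. It has two \emph{endpoints}, and its other vertices are \emph{interior}. An \emph{arc diagram} consists of:
\begin{itemize}
\item a disjoint union of at most $k$ arcs;
\item an equivalence relation on its vertices, such that each class contains at most one interior vertex;
\item a distinguished vertex.
\end{itemize}
The diagram \emph{presents} the quotient of the union of the arcs by the equivalence relation, based at the class of the distinguished vertex.
\end{defi}

Every class which is not a singleton contains an endpoint, so at most $4k$ vertices lie in such classes. An arc is specified by two positions in the input, and a vertex by an arc and one position. Hence an arc diagram can be stored in $O(k\log n)$ bits.

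\begin{lm}
\label{onefold}
Let $\Gamma$ be presented by an arc diagram. If $\Gamma$ is not folded, then some graph obtained from $\Gamma$ by one fold is presented by an arc diagram, which can be computed in space $O(k\log n)$.
\end{lm}
\begin{proof}
Let $e\neq e'$ be oriented edges of the arcs with the same label and equivalent origins. They are not opposite, since their labels are equal. Their origins cannot both be interior: they would then coincide, whereas the two edges leaving an interior vertex have different labels because arcs are reduced. Assume therefore that the origin $a$ of $e$ is an endpoint of an arc $I$. Let $b$ and $b'$ be the terminal vertices of $e$ and $e'$. Note that $a$ is not a vertex of $e'$. Folding $e$ with $e'$ amounts to merging the classes of $b$ and $b'$ and deleting $e$. Two cases arise.
\begin{itemize}
\item Assume $I$ has length at least $2$. Merge the two classes, and remove $a$ and $e$ from $I$. The class of $a$ does not disappear, as it contains the origin of $e'$. The vertex $b$ was the only interior vertex in its class, and it is now an endpoint. The merged class thus contains at most one interior vertex, and the number of arcs is unchanged.
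\item Assume $I$ has length $1$. Merge the two classes and remove $I$. No class disappears, as both vertices of $e'$ lie outside $I$. The merged class contains at most two interior vertices. If it contains two, choose one of them and cut its arc in two at this vertex, keeping both new endpoints in the class. We have removed one arc and created at most one.
\end{itemize}
If the distinguished vertex was removed, replace it by a remaining vertex of its class. In both cases we obtain an arc diagram presenting the graph after the fold. The pair $e,e'$ is found by exhaustive search, and the update changes a bounded number of stored positions.
\end{proof}

\begin{thm}
\label{folding}
Let $r,k\geq 1$. The Stallings graph of a subgroup of $F_r$ given by $k$ generators can be computed in logarithmic space.
\end{thm}
\begin{proof}
By Theorem~\ref{reduction}, we may assume that the generators are reduced. Discard the empty ones, and output a single vertex if none remains. Otherwise, start from the diagram whose arcs are the generators, all endpoints forming one class which contains the distinguished vertex. Apply Lemma~\ref{onefold} repeatedly, keeping only the current diagram. Each step removes an edge, so the process ends with a diagram presenting the Stallings graph. Output its edges, naming each vertex by the least element of its class.
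\end{proof}

\begin{cor}
\label{basic}
For subgroups of $F$ given by a bounded number of generators, rank, membership and equality can be computed in logarithmic space.
\end{cor}
\begin{proof}
The rank is obtained by counting vertices and edges. Reading a reduced word in a folded graph only requires storing the current position and the current vertex. Equality is membership of the generators in both directions.
\end{proof}

\section{Free factors}
\label{factors}

\begin{lm}
\label{prefixes}
Let $H\leq J\leq F$ be finitely generated, with $\Gamma(H)\to\Gamma(J)$ surjective. Let $h_1,\dots,h_k$ be reduced words generating $H$, and let $d=\rk J-\rk H$. The following are equivalent:
\begin{enumerate}
\item $H$ is a free factor of $J$.
\item $d\geq0$, and there are prefixes $p_1,q_1,\dots,p_d,q_d$ of the words $h_i$ such that $J=\gen{H,p_1q_1^{-1},\dots,p_dq_d^{-1}}$.
\end{enumerate}
\end{lm}
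\begin{proof}
$(1)\Rightarrow(2)$: Consider the $d$ steps given by Theorem~\ref{puder}. Each intermediate graph is a quotient of $\Gamma(H)$, so each of its vertices is reached by reading a prefix of some $h_i$. Identifying the vertices reached by $p$ and $q$ adds the generator $pq^{-1}$ to the subgroup.

$(2)\Rightarrow(1)$: A basis of $H$ and the $d$ additional elements form a generating family of $J$ of size $\rk J$. Such a family is a basis.
\end{proof}

\begin{thm}
\label{freefactor}
Let $r,k\geq1$. Whether $k$ given words generate a free factor of $F_r$ can be decided in logarithmic space. So can the primitivity of a word.
\end{thm}
\begin{proof}
Reduce the words, let $H$ be the subgroup they generate, and let $J$ be generated by the letters of $X$ which appear in them. Then $\Gamma(H)\to\Gamma(J)$ is surjective. As $J$ is a free factor of $F$, the Kurosh theorem shows that $H$ is a free factor of $F$ if and only if it is a free factor of $J$. Compute $d\leq r$ by Corollary~\ref{basic}. The prefixes in Lemma~\ref{prefixes} are given by at most $2r$ positions in the input. Run through all choices, and test each equality by Corollary~\ref{basic} with at most $k+r$ generators.

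A word is primitive if and only if it is non-trivial and generates a free factor.
\end{proof}

The \emph{primitivity rank} $\pi(w)$, introduced in \cite{puder}, is the least rank of a subgroup of $F$ which contains $w$ as a non-primitive element. It is infinite when $w$ is primitive, and at most $r$ otherwise.

\begin{cor}
\label{primitivityrank}
The primitivity rank in $F_r$ can be computed in logarithmic space.
\end{cor}
\begin{proof}
We have $\pi(1)=0$. Let $w\neq1$ be reduced and non-primitive, and let $J$ realize $\pi(w)$. The image of $\Gamma(\gen w)$ in $\Gamma(J)$ represents a free factor of $J$, in which $w$ is still non-primitive. We may thus assume that $\Gamma(\gen w)\to\Gamma(J)$ is surjective. Cut $\Gamma(J)$ at its base vertex and at its vertices of valence at least $3$. This gives at most $3r$ segments. The reduced loop $w$ crosses each of them entirely, so each reads a subword of $w^{\pm1}$. Using a spanning tree, we find a basis of $J$ whose elements are products of at most $6r$ subwords of $w^{\pm1}$.

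Run through all families of at most $r$ such products. Keep those for which the generated subgroup $J$ contains $w$ and $\Gamma(\gen w)\to\Gamma(J)$ is surjective. For each of them, test whether $w$ is primitive in $J$ by Lemma~\ref{prefixes} and Corollary~\ref{basic}. Output the least rank for which it is not, or $\infty$ if there is none.
\end{proof}

\begin{rem}
For $g\in F(a,b)$, the element $c^2gc^{-1}g^{-1}$ of $F(a,b,c)$ is primitive if and only if $g=1$. Indeed, if $g\neq1$, it is non-primitive in the rank two free group $\gen{c,g}$ by Lemma~\ref{cutvertex}. Any improvement of Theorem~\ref{freefactor} for unreduced inputs would therefore improve the bound of Lipton and Zalcstein for the word problem.
\end{rem}

\section{Arbitrary orbits}
\label{general}

Let $A$ be a free group with a finite basis $S$, where $|S|\geq2$, and let $u=x_1\cdots x_m$ be a cyclically reduced word over $S$ which fills $A$.

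\begin{defi}
An injective homomorphism $\psi\colon A\to F$ is \emph{short} when $|\psi|\leq\lambda(\psi\circ\alpha)$ for every $\alpha\in\aut(A)$ preserving the conjugacy class of $u$.
\end{defi}

Taking $\alpha=\mathrm{id}$, a short embedding satisfies $|\psi|=\lambda(\psi)$. Any embedding can be made short by precomposing with some $\alpha$ as above and conjugating. This changes neither the conjugacy class of $\psi(u)$ nor that of $\psi(A)$.

\begin{lm}
\label{linear}
There exists an integer $C$, depending only on $u$ and $r$, such that every short embedding $\psi$ satisfies $|\psi|\leq C\|\psi(u)\|$.
\end{lm}
\begin{proof}
Otherwise, there are short embeddings $\psi_n$ with $\|\psi_n(u)\|/|\psi_n|\to0$. By injectivity $\|\psi_n(u)\|\geq1$, so $|\psi_n|\to\infty$. Along a subsequence, the rescaled actions converge to an action on an $\RR$-tree in which $u$ has translation length $0$, hence fixes a point. Theorem~\ref{shortening} contradicts shortness.
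\end{proof}

We now record the cancellation in $\psi(u)$ without referring to any letter of $X$.

\begin{defi}
\label{scheme}
Let $n\geq1$. Consider positive integers $(\ell_a)_{a\in S}$, with the convention $\ell_{a^{-1}}=\ell_a$, and integers $0\leq c_i\leq\ell_{x_i}$ for $1\leq i\leq m$.

A \emph{position} is a pair $(a,j)$ with $a\in S$ and $1\leq j\leq\ell_a$. A \emph{slot} is a pair $(i,j)$ with $1\leq i\leq m$ and $1\leq j\leq\ell_{x_i}$. Slots are ordered lexicographically. The slot $s=(i,j)$ has a position and a sign:
\[(p(s),\varepsilon(s))=\begin{cases}((a,j),+1)&\text{if }x_i=a\in S,\\ ((a,\ell_a+1-j),-1)&\text{if }x_i=a^{-1},\ a\in S.\end{cases}\]
It is \emph{closing} if $j\leq c_i$, and \emph{opening} otherwise. Its \emph{height} is the number of opening slots minus the number of closing slots, among the slots up to and including $s$.

The integers $(\ell_a),(c_i)$ form a \emph{scheme of length $n$} when all heights are non-negative and the last slot has height $N=n+2c$ for some integer $c\geq0$. A scheme defines a matching of slots as follows:
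\begin{itemize}
\item A closing slot of height $\eta$ is matched with the last opening slot of height $\eta+1$ before it. This leaves $N$ opening slots $s_1<\dots<s_N$, where $s_j$ is the last opening slot of height $j$.
\item For $1\leq j\leq c$, the slot $s_j$ is matched with $s_{N+1-j}$.
\end{itemize}
The remaining slots $s_{c+1},\dots,s_{c+n}$ are \emph{visible}. Two positions are \emph{linked} when they are equivalent under the equivalence relation generated by $p(s)\sim p(s')$ for matched slots $s,s'$.
\end{defi}

An embedding $\psi\colon A\to F$ has a scheme of length $\|\psi(u)\|$. To define it, write each $\psi(a)$ as a reduced word and set $\ell_a=|\psi(a)|$. Positions index the letters of the words $\psi(a)$, and slots index the letters of the unreduced word $W=\psi(x_1)\cdots\psi(x_m)$. Reduce $W$ from left to right. Since $\psi(x_i)$ is reduced, those of its letters which cancel an earlier letter form a prefix of it. Let $c_i$ be the length of this prefix. The first part of the matching is then the free reduction of $W$, and the second part is its cyclic reduction. Matched slots carry inverse letters, and the visible slots spell a cyclically reduced conjugate of $\psi(u)$.

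\begin{lm}
\label{visible}
Let $\psi\colon A\to F$ be injective with $|\psi|=\lambda(\psi)$. In the scheme of $\psi$, every position is linked to the position of a visible slot.
\end{lm}
\begin{proof}
Assume that a class $E$ of linked positions contains the position of no visible slot. There is $z\in X$ such that every position of $E$ carries $z$ or $z^{-1}$. Let $t$ be a new letter, and define $\psi_E\colon A\to F*\gen t$ by replacing $z^{\pm1}$ with $t^{\pm1}$ at the positions of $E$. Let $\rho\colon F*\gen t\to F$ be the retraction with $\rho(t)=z$. Then $\rho\circ\psi_E=\psi$ letter by letter. Hence $\psi_E$ is injective and the words $\psi_E(a)$ are reduced.

Two matched slots either both have their position in $E$, or neither does. They still carry inverse letters after the replacement, so the same cancellations can be performed. The visible slots are unchanged. Therefore $\psi_E(u)\in gFg^{-1}$ for some $g\in F*\gen t$. By the Kurosh theorem, $\psi_E(A)\cap gFg^{-1}$ is a free factor of $\psi_E(A)$. It contains $\psi_E(u)$, and $u$ fills $A$, so $\psi_E(A)\leq gFg^{-1}$.

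Choose $g$ shortest in its coset $gF$. The letter $t$ appears in some reduced word $\psi_E(a)$, so $g\neq1$ and $g$ ends with $t^{\pm1}$. For $a\in S$, write $\psi_E(a)=gf_ag^{-1}$ with $f_a\in F\setminus\{1\}$. This product is reduced as written, so $|f_a|=|\psi(a)|-2|g|$. But $f_a=\rho(g)^{-1}\psi(a)\rho(g)$ for every $a$, which gives $\lambda(\psi)<|\psi|$, a contradiction.
\end{proof}

\begin{pro}
\label{list}
There is a logspace algorithm which, given a non-empty cyclically reduced word $w$ of $F$, outputs a list of homomorphisms $A\to F$ containing every short embedding $\psi$ such that $\psi(u)$ is conjugate to $w$.
\end{pro}
\begin{proof}
Let $n=|w|$ and let $C$ be given by Lemma~\ref{linear}. Run through all schemes of length $n$ with $\sum_a\ell_a\leq Cn$, and all cyclic shifts $w'$ of $w$. Each choice consists of $|S|+m+1$ integers of size $O(n)$. There are $O(n)$ slots. Heights, the matching and the visible slots are computed from Definition~\ref{scheme} with a bounded number of counters. Assign the letters of $w'$ to the visible slots in order, and write $w'(s)$ for the letter assigned to $s$.

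Let $G$ be the graph whose vertices are the pairs $(p,\delta)$, with $p$ a position and $\delta=\pm1$. For each matched pair $s,s'$ and each $\delta=\pm1$, it has an edge joining
\[(p(s),\delta\varepsilon(s))\quad\text{and}\quad(p(s'),-\delta\varepsilon(s')).\]
For each position $p$, use Theorem~\ref{connectivity} to find the first pair $(s,\delta)$, with $s$ visible, such that $(p,+1)$ is connected to $(p(s),\delta\varepsilon(s))$ in $G$. If some position has no such pair, discard the current choice. Otherwise, write the letter $w'(s)^\delta$ at the position $p$. This defines a word of length $\ell_a$ for each $a\in S$, hence a homomorphism, which we output.

Let now $\psi$ be a short embedding with $\psi(u)$ conjugate to $w$. By Lemma~\ref{linear}, the algorithm considers the scheme of $\psi$, together with the shift $w'$ spelled by its visible slots. Label the vertex $(p,\delta)$ by $y^\delta$, where $y$ is the letter of $\psi$ at position $p$. The label of $(p(s),\varepsilon(s))$ is the letter of $W$ in the slot $s$. Matched slots carry inverse letters, so labels are constant on the components of $G$. By Lemma~\ref{visible}, a pair $(s,\delta)$ is found for every position $p$, and the label of $(p,+1)$ is then $w'(s)^\delta$. Thus the algorithm outputs $\psi$.
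\end{proof}

\begin{thm}
\label{orbits}
Let $r\geq 1$ and $u\in F_r$. Whether a word represents an element of $\aut(F_r)\cdot u$ can be decided in deterministic logarithmic space. In particular, this problem is in $\NC^2$.
\end{thm}
\begin{proof}
Orbits are invariant under conjugation, so by Theorem~\ref{reduction} we may assume that the input $w$ is cyclically reduced. The cases where $u$ or $w$ is trivial are clear. Otherwise, let $A$ be a free factor of $F$ of least rank containing $u$.

If $A$ has rank $1$, then $u$ is the $m$-th power of a primitive element for some $m\geq1$. The word $w$ is in its orbit if and only if $w$ is the concatenation of $m$ copies of a primitive word. Theorem~\ref{freefactor} decides this.

Assume that $A$ has rank at least $2$. Fix a basis $S$ of $A$, and conjugate $u$ in $A$ so that it is cyclically reduced over $S$. The element $w$ is in the orbit of $u$ if and only if there is a homomorphism $\psi\colon A\to F$ satisfying the following:
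\begin{enumerate}
\item $\psi(A)$ has rank $|S|$, i.e.~$\psi$ is injective.
\item $\psi(A)$ is a free factor of $F$.
\item $\psi(u)$ is conjugate to $w$.
\end{enumerate}
Indeed, an automorphism sending $u$ to $w$ restricts to such a $\psi$. Conversely, complements of $A$ and $\psi(A)$ have the same rank, so such a $\psi$ extends to an automorphism of $F$.

If some $\psi$ satisfies these conditions, then so does a short one, and it appears in the list of Proposition~\ref{list}. Test the three conditions on each element of the list, using Corollary~\ref{basic}, Theorem~\ref{freefactor} and Theorem~\ref{reduction} respectively. Accept if and only if some element passes all three tests.
\end{proof}

\section{Unbounded rank}
\label{unbounded}

In this section the basis is part of the input, its letters being named by binary integers. A \emph{path system} consists of a finite set $P$ of \emph{propositions}, a \emph{goal} in $P$, and a finite set of \emph{rules}. Each rule has a \emph{head} in $P$ and a possibly empty set of \emph{premises} in $P$. The \emph{derivable} propositions form the smallest set which contains the head of a rule whenever it contains its premises. Deciding whether the goal is derivable is $\PP$-complete under logspace reductions (\cite{cook}, see also \cite{ghr}).

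\begin{thm}
\label{hardness}
When the rank is part of the input, the primitivity problem is $\PP$-complete under logspace reductions.
\end{thm}
\begin{proof}
The problem is in $\PP$ by \cite{rvw}. For hardness, take a path system and discard the rules whose head is one of their premises. Let $Y$ consist of the rules and three further letters $h,t,d$. We treat $t$ and $d$ as rules without a head: the only premise of $t$ is the goal, and every proposition is a premise of $d$.

For $p\in P$, form a list as follows. First write once each rule with head $p$. Then, for each $y\in Y\setminus\{h\}$ having $p$ as a premise, write $y$ and $y^{-1}$. This list is non-empty because of $d$. Let $R_p$ be the word obtained by inserting $h$ between consecutive entries, and set
\[w=ht\prod_{p\in P}hR_p\,hR_p^{-1}.\]
This word is computable in logarithmic space. We claim that it is primitive in $F(Y)$ if and only if the goal is derivable.

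List all the derivable propositions as $p_1,\dots,p_s$, in such a way that $p_i$ is the head of a rule $y_i$ whose premises are among $p_1,\dots,p_{i-1}$. The letter $y_i$ occurs exactly once in $R_{p_i}$. Apart from that, it occurs only in words $R_{p_j}$ with $j<i$. Let $\theta$ be the endomorphism of $F(Y)$ which sends each $y_i$ to $R_{p_i}$ and fixes the other letters. Among $y_1,\dots,y_s$, the word $R_{p_i}$ involves only $y_i$, once, and some $y_j$ with $j>i$. By decreasing induction on $i$, the image of $\theta$ contains every $y_i$. Thus $\theta$ is surjective, hence an automorphism. It fixes $R_p$ when $p$ is not derivable. Therefore $w=\theta(w')$, where $w'$ is obtained from the formula for $w$ by replacing each $R_{p_i}$ with $y_i$.

If the goal is derivable, then $t$ occurs exactly once in $w'$. Hence $w'$ is primitive, and so is $w$.

Assume the goal is not derivable. Letters $h^{\pm1}$ alternate cyclically with other letters in $w'$, so $w'$ is cyclically reduced. Let $y\neq h$ be a letter appearing in $w'$. We check that both $hyh$ and $hy^{-1}h$ are cyclic subwords of $w'$.
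\begin{itemize}
\item If $y=y_i$, they are provided by the factor $hy_ihy_i^{-1}$ and the letter $h$ following it.
\item If $y$ has a premise $p$ which is not derivable, they appear in $hR_ph$. This covers the case $y=t$.
\item Otherwise, $y$ appears in some $R_p$ with $p$ not derivable, and $p$ is not a premise of $y$. Then $p$ is the head of $y$, while all premises of $y$ are derivable, which is impossible.
\end{itemize}
Let $Y'$ be the set of letters appearing in $w'$; it contains $h$ and $t$. In the Whitehead graph of $w'$ over $Y'$, every vertex other than $h^{\pm1}$ is joined both to $h$ and to $h^{-1}$. This graph is connected and has no cut vertex. By Lemma~\ref{cutvertex}, $w'$ is not primitive in $F(Y')$. Hence it is not primitive in $F(Y)$, and neither is $w$.
\end{proof}

In particular, unless $\PP=\NC$, no efficient parallel algorithm finds a shortest element of an orbit uniformly in the rank. In fixed rank, Theorem~\ref{orbits} solves Whitehead's problem in logarithmic space for all pairs of words whose orbits contain an element of length at most a given constant, since only finitely many orbits are involved. Our proof goes no further, because a scheme uses one integer for each letter of $u$. We make the following conjecture.

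\begin{conj}
For fixed $r$, deciding whether two given words lie in the same $\aut(F_r)$-orbit is in $\NC$.
\end{conj}

\end{document}
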